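\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\real}{{\bf R}}
\newcommand{\comp}{{\bf C}}
\newcommand{\nat}{{\bf N}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sfb}{{\sf b}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\def\Remark{\vskip 2mm \noindent {\em Remark}}

\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newenvironment{proof}{\vspace{.3cm}\noindent{{\em Proof:}}}{\hfill$\Box$\vspace{.3cm}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large {\bf Boundary spectral behaviour for semiclassical operators without analyticity}
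\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf AMS Subject Classification:} 34L20, 35P20, 35S05, 81Q12, 81Q20

\vspace*{1cm}
\noindent
{\bf Abstract}: We study non-selfadjoint semiclassical operators with Gevrey or merely smooth symbols, near a non-degenerate critical value on the boundary of the pseudospectrum. In dimension one, and in all dimensions under a non-resonance condition, we determine all eigenvalues modulo $\cO(h^\infty)$ in a disc of radius $ch^{2(s-1)/(ds-1)}$. Here $s>1$ is the Gevrey index, and $d$ is the order of vanishing of the Poisson bracket of the leading symbol with its conjugate. For smooth symbols the radius is any multiple of $(h\log(1/h))^{2/d}$. These radii are optimal.

\section{Introduction and main results}

When $0<\gamma<1$, the operator
$$
(hD_x-i\gamma x)^2+x^2=e^{-\gamma x^2/2h}\circ\left((hD_x)^2+x^2\right)\circ e^{\gamma x^2/2h}
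$$
is one form of the non-selfadjoint harmonic oscillator of Davies~\cite{Da1}. The range of its symbol is a sector, but its eigenvalues $h(2k+1)$ lie on a single half-line. Hitrik~\cite{Hi} proved that this picture persists for analytic $h$-pseudodifferential operators in dimension one. In a fixed neighborhood of a non-degenerate critical value on the boundary of the pseudospectrum, all the eigenvalues obey a Bohr--Sommerfeld rule modulo $\cO(h^\infty)$. The remainder was made exponentially small by Hitrik and Zworski~\cite{HZ}, and by R\'eguer~\cite{Re} for Toeplitz operators. For barrier top resonances in higher dimensions there are related results in~\cite{KaKe} and~\cite{MeSj}.

All these works rely on analyticity. For smooth symbols, complete eigenvalue expansions are known in discs of radius $\cO(h)$, see~\cite{HPS}, and Viola~\cite{Vi} obtained polynomial resolvent bounds in discs of radius of order $h(\log\log(1/h))^{1/n}$. See also~\cite{Ma} for recent estimates at the scale $h$. In the selfadjoint case, by contrast, the Birkhoff normal form gives the spectrum up to distance $h^\delta$ for every $\delta>0$, \cite{Sj2},~\cite{ChVu}. Near a boundary point which is {\em not} critical, the role of the regularity is understood. Under a non-trapping condition, the spectrum avoids a disc of radius of order $h\log(1/h)$, $h^{1-1/s}$, or $1$, according as the symbol is smooth, Gevrey, or analytic,~\cite{DSZ},~\cite{Xi}. Our aim is to remove the analyticity assumption from the theorem of~\cite{Hi}, and to find the exact scale up to which its conclusion then holds. The method works in every dimension.

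\vskip 4mm \noindent
Let $m\geq 1$ be an order function on $\real^{2n}$, and let $P=P^w(x,hD_x;h)$, where
$$
P(X;h)\sim\sum_{j=0}^\infty h^jp_j(X)\quad\mbox{in } S(m),\qquad X=(x,\xi).
$$
We give $P$ the Sobolev space $H(m)$ as domain, and put $p=p_0$. Let $1<s\leq\infty$. We assume that the symbol belongs to $G^s(m)$. For $s<\infty$ this means that, uniformly in $h$,
\begin{equation}\label{gev}
|\partial_X^\beta P(X;h)|\leq CA^{\abs{\beta}}\beta!^s\,m(X),\quad\beta\in\nat^{2n},
\end{equation}
and for $s=\infty$ we put $G^\infty(m)=S(m)$.

Let $z_0$ be a boundary point of $\Sigma(p)=\overline{p(\real^{2n})}$ such that $p^{-1}(z_0)=\{0\}$ and
\begin{equation}\label{ell}
\abs{p(X)-z_0}\sim\abs{X}^2\ \mbox{ near }0,\qquad \abs{p(X)-z_0}\geq m(X)/C\ \mbox{ for }\abs{X}\geq C.
\end{equation}
Let $q$ be the quadratic part of $p$ at $0$. As we shall see, $\Re(\alpha q)$ is positive definite for some $\alpha\in\comp$, $\abs{\alpha}=1$. Let $\mu_1,\ldots,\mu_n$ be the eigenvalues of the Hamilton map $H_q/2$ for which $\Re(\alpha\mu_j/i)>0$, and put $\lambda_j=2\mu_j/i$. We assume that
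\begin{equation}\label{nonres}
\lambda\cdot k\neq 0,\quad 0\neq k\in{\bf Z}^n.
\end{equation}
This is automatic when $n=1$. Finally, let $d\geq2$ be an integer such that
\begin{equation}\label{bracket}
\{p,\overline{p}\}(X)=\cO(\abs{X}^d),\quad X\to0.
\end{equation}
The choice $d=2$ is always possible, so this is no restriction. We set
$$
\rho(h)=h^{\frac{2(s-1)}{ds-1}}\quad\mbox{if }s<\infty,\qquad \rho(h)=\Big(h\log\frac1h\Big)^{\frac2d}\quad\mbox{if }s=\infty.
$$

\begin{theo}
Under the assumptions above, there is a smooth function
$$
G(\iota;h)=\lambda\cdot\iota+hp_1(0)+\cO((\abs{\iota}+h)^2),\quad \iota\in{\rm neigh}(0,\real^n),
$$
whose Taylor series at $(0;0)$ depends only on those of the $p_j$ at $0$, and there is a constant $c>0$, with the following property. For all small $h$ and a suitable $\rho'\in[c\rho(h),2c\rho(h)]$, the spectrum of $P$ in the disc $D(z_0,\rho')$ consists of eigenvalues which, repeated according to algebraic multiplicity, are given by
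$$
z_k=z_0+G\Big(h\big(k+\tfrac12\big);h\Big)+\cO(h^\infty),
$$
uniformly in $k$. Here $k+\frac12=(k_1+\frac12,\ldots,k_n+\frac12)$, and $k$ runs through the elements of $\nat^n$ for which $|G(h(k+\frac12);h)|<\rho'$. When $s=\infty$, the constant $c$ may be taken arbitrarily large.
\end{theo}

Putting $s=1$ in the formula for $\rho$ gives a fixed disc, and for $n=1$ this is the theorem of~\cite{Hi}. The exterior cone condition imposed there follows from the other hypotheses, as noted at the beginning of Section 2. Our second result shows that $\rho(h)$ cannot be improved for any $n$, $d$, $s$.

\begin{theo}
Let $n\geq1$, $d\geq2$, and $1<s\leq\infty$. There exist $\delta>0$ and an operator $P_0$ as in Theorem {\rm 1.1}, with $z_0=0$, with $\{p,\overline p\}$ vanishing exactly to the order $d$, and with $G=\lambda\cdot\iota$ real, for which the following holds. If $s<\infty$, let $E(h)=c\rho(h)$, with any $c>0$. If $s=\infty$, let $E(h)\to0$ be any function with $E(h)/\rho(h)\to+\infty$. Then there is a symbol $w\in G^s(1)$, independent of $h$ and vanishing to infinite order at $0$, such that $P_0+w^w$ satisfies the assumptions of Theorem {\rm 1.1} and has, along a sequence $h\to0$, an eigenvalue
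$$
E(h)+i\delta E(h)^{d/2}+\cO(h).
$$
\end{theo}

The perturbation does not change $G$, and $E(h)^{d/2}/h\to\infty$. The distance from this eigenvalue to the predicted ones is therefore much larger than $h$. When $d=2$ it even approaches $0$ from the wrong direction. For $s<\infty$ we also see that the constant $c$ in Theorem 1.1 cannot be chosen in terms of the Taylor series of the symbol alone.

\medskip
As an illustration, take $P=(hD_x)^2+V(x)$ on $\real$, with $V\in G^s(1)$, $V(0)=0$, and $\Re V\geq\min(x^2,1)/C$. Then $d$ may be taken to be the order of vanishing of $\Im V$. If $V''(0)$ is not real, the number of eigenvalues described by Theorem 1.1 is of order $h^{-1/(2s-1)}$, or any multiple of $\log(1/h)$ for smooth $V$. If $V=x^2+ix^3+\ldots$ and $s=2$, it is of order $h^{-3/5}$. Heuristically, an eigenvalue of size $r^2$ has a condition number $\exp(\cO(r^d/h))$, while a Gevrey operator couples points of phase space at distance $r$ with the strength $\exp(-c(r/h)^{1/s})$. The two exponents balance when $r^2\sim\rho(h)$.

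\Remark. We do not treat resonant frequencies, and we do not seek remainders better than $\cO(h^\infty)$. Theorem 1.2 concerns the class of operators in Theorem 1.1. Its perturbation is non-local, and we make no claim of optimality among differential operators.

\medskip
Several ingredients of the proofs come from earlier work. The formal normal form is that of~\cite{Sj2},~\cite{ChVu}. Estimating Moyal brackets on the Fourier side follows~\cite{BGP}, and Gevrey operators on exponentially weighted spaces were studied in~\cite{HLSZ}. Interpolation between two quadratic weights is used in~\cite{Hi}, and projections on polynomials of high degree in~\cite{HSV},~\cite{HZ}. The example in Theorem 1.2 is built from quasimodes of the type found by Davies~\cite{Da2}.

\section{Proof of Theorem 1.1}

We take $z_0=0$. We write $\#$ for the Weyl product and $\{f,g\}=H_fg$, and we use freely the calculus of the classes $S_\delta(m)$, $\delta<1/2$, from Chapter 7 of~\cite{DiSj}.

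By Lemma 3.1 of~\cite{Sj1}, or Proposition 2.1 of~\cite{Hi} and its proof when $n=1$, there are two possibilities for the elliptic form $q$. Either $\Re(\alpha q)>0$ for some $\alpha$, or $n=1$ and $q$ has a non-zero argument variation along circles around $0$. In the second case the same is true of $p$ along a small circle. Then $p$ takes all values near $0$, contrary to $0\in\partial\Sigma(p)$. Hence we may assume that $\Re q>0$, so that $\Re\lambda_j>0$. In view of (\ref{ell}), $\Sigma(p)$ then lies in the right half-plane near $0$, which gives the exterior cone condition of~\cite{Hi}.

For a weight $\Phi$ on $\comp^n$, let $H_\Phi$ be the space of entire functions in $L^2(e^{-2\Phi/h})$. The $\lambda_j$ are distinct, so Proposition 2.1 of~\cite{HSV} provides a unitary metaplectic FBI--Bargmann transform $T:L^2\to H_{\Phi_0}$, with a linear canonical transformation $\kappa_T$ and a positive definite quadratic form $\Phi_0$, such that
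\begin{equation}\label{quad}
q=\sum_j\lambda_jI_j,\quad I_j\circ\kappa_T^{-1}=ix_j\xi_j,\qquad \Re\sum_j2\lambda_jx_j\partial_{x_j}\Phi_0\sim\abs{x}^2.
\end{equation}
Thus $TI_j^wT^{-1}=x_jh\partial_{x_j}+h/2$. Put $\Phi_1(x)=\abs{x}^2/2$. When $d=2$, we arrange by a dilation in $x$ that $\Phi_0\geq2\Phi_1$.

When $d\geq3$, we have $\{q,\overline q\}=0$. In suitable real symplectic coordinates $\Re q=\sum\omega_j(x_j^2+\xi_j^2)$, $\omega_j>0$. Being invariant under the flow of $\Re q$, the form $\Im q$ is Hermitian in $x+i\xi$, with a matrix commuting with ${\rm diag}(\omega_j)$. A unitary change of these variables diagonalizes both. For $d\geq3$ we may therefore take the $I_j=(x_j^2+\xi_j^2)/2$ real, and let $T$ be the standard Bargmann transform, so that $\Phi_0=\Phi_1$.

We begin with the formal normal form. Grade the power series in $(X,h)$ by $\deg X=1$, $\deg h=2$, and put
$$
\cL_gf=h^{-1}(g\#f-f\#g)=-i\{g,f\}+\cO(h^2).
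$$

\begin{prop}
There are real formal series $\sa$, $\sfb$, with all terms of degree $\geq3$ and with $\sfb(X;0)=\cO(\abs{X}^d)$, such that at the level of Taylor series
\begin{equation}\label{bnf}
e^{\cL_{i\sa}}e^{\cL_{\sfb}}P=\sum_{k,l}G_{k,l}\,h^l\,I_1^{\#k_1}\#\cdots\#I_n^{\#k_n}.
\end{equation}
\end{prop}
\begin{proof}
In the coordinates given by $\kappa_T$, the field $H_q$ multiplies $x^\beta\xi^\gamma h^l$ by $i\lambda\cdot(\beta-\gamma)$. By (\ref{nonres}), it is bijective on the space ${\cal N}$ of series containing only monomials with $\beta\neq\gamma$. The series in $(I,h)$ form a complement to ${\cal N}$, and each of them can be written as in the right hand side of (\ref{bnf}). Adding real terms $\sa_j$, $\sfb_j$ of degree $j$ to $\sa$, $\sfb$ changes the left hand side by $-H_qg_j$ plus terms of higher degree, where $g_j=\sa_j-i\sfb_j$. We obtain (\ref{bnf}) by choosing $g_j\in{\cal N}$ successively for $j=3,4,\ldots$.

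Now set $h=0$. Let $3\leq j<d$, and suppose that $\sfb_l=0$ for $l<j$. The series $p'=\exp(H_{\sa_3+\ldots+\sa_{j-1}})p$ is obtained from $p$ by a real canonical transformation, so it satisfies (\ref{bracket}). Its terms of degree $<j$ are polynomials in the real forms $I$, and its term of degree $j$ is $H_qg_j$ plus such a polynomial. The term of degree $j$ in $\{p',\overline{p'}\}$ is therefore $H_qH_{\overline q}(\overline{g_j}-g_j)$, and it must vanish. Here ${\cal N}$ is stable under conjugation, and $H_qH_{\overline q}$ multiplies its monomials by $-\abs{\lambda\cdot(\beta-\gamma)}^2\neq0$. Hence $g_j$ is real, that is, $\sfb_j=0$.
\end{proof}

We let $G(\iota;h)$ be a Borel sum of $\sum G_{k,l}h^l\iota^k$, and we denote by $G_N(X;h)$ the sum of the terms of degree $<N$ in (\ref{bnf}).

\bigskip\noindent
To realize this conjugation we need several scales. Put
$$
r=c_0\rho(h)^{1/2},\qquad\sigma=C_1r^{d-1}.
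$$
Then $r^d/h\to\infty$, and $r\leq h^{10\eps}$ for some fixed $\eps\in(0,1/20]$. Put also
$$
R=rh^{-2\eps}\ \mbox{ if }d=2,\qquad R=C_0r\ \mbox{ if }d\geq3,\qquad L=h^{-\eps}/R.
$$
The constants $C_0$ and $C_1$ will be taken large, in this order and independently of $c_0$. After that $c_0$ is fixed, and finally $h$ is taken small. We have
\begin{equation}\label{scales}
L\geq1,\qquad hL^2+\sigma L+R^2L=\cO(h^\eps),\qquad h+R^3=o(r^2).
\end{equation}

For an order function $m'$, let $\cS_t(m')$ be the class of symbols which are holomorphic for $\abs{\Im X}<t$ and satisfy there
$$
|\partial^\beta f(X)|\leq C_\beta L^{\abs\beta}m'(\Re X).
$$
For $t=0$ we mean smooth symbols satisfying these estimates on $\real^{2n}$. The Weyl product commutes with translations, so $\cS_t(m')\#\cS_t(m'')\subset\cS_t(m'm'')$. We write $S_R(m')$ for the class of smooth symbols on $\real^{2n}$ with $R^{-1}$ in place of $L$.

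Fix a real even function $\theta\in C_0^\infty(\{\abs\ell<1\})$ on $\real^{2n}$, equal to $1$ for $\abs\ell\leq1/2$. By the Paley--Wiener estimates, if $\abs f\leq m'$ and $\nu\geq1$, then $\theta(D/\nu)f$ is entire and
\begin{equation}\label{pw}
|\partial^\beta\theta(D/\nu)f(X)|\leq C_\beta\nu^{\abs\beta}e^{\nu\abs{\Im X}}m'(\Re X).
\end{equation}
We put $f^\circ=\theta(D/L)f$. If $f\in S_R(m')$, then $f^\circ\in\cS_{3\sigma}(m')$. Moreover $f^\circ-f\in h^\infty S(m')$, by Taylor's formula, since $RL=h^{-\eps}$ and $\theta=1$ near $0$.

The next result is the only place where the Gevrey condition is used.

\begin{prop}
Let $C_1$ be given. If $s<\infty$, let $c_0$ be small enough, and if $s=\infty$, let $c_0$ be arbitrary. Then $P=P^\flat+P^\sharp$, where
$$
P^\flat\in\cS_{3\sigma}(m),\qquad P^\sharp\in h^\infty e^{-C_1r^d/h}S(m).
$$
\end{prop}
\begin{proof}
Let $\nu_0=r/h$ and $P^\flat=\theta(D/\nu_0)P$. For $\nu=2^j\nu_0\geq1$, $j\in{\bf Z}$, put $P_\nu=(\theta(D/2\nu)-\theta(D/\nu))P$. Then $P^\sharp=\sum_{\nu\geq\nu_0}P_\nu$, while $P^\flat$ is the sum of the remaining $P_\nu$ and of a term $\theta(D/\nu)P$ with $1\leq\nu<2$. For every $l$,
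$$
P_\nu=\nu^{-2l}\phi_l(D/\nu)(-\Delta)^lP,\qquad\phi_l(\ell)=\abs\ell^{-2l}(\theta(\ell/2)-\theta(\ell)),
$$
and the derivatives of $\phi_l$ up to a fixed order are $\cO(C^l)$. On $\real^{2n}$ we therefore have $\abs{P_\nu}\leq\cO(\nu^{-\infty})m$. If $s<\infty$, then (\ref{gev}) gives $\abs{P_\nu}\leq C(C/\nu)^{2l}(2l)!^sm$, and a suitable choice of $l\sim\nu^{1/s}$ gives $\abs{P_\nu}\leq Ce^{-c\nu^{1/s}}m$.

Since $P_\nu=\theta(D/4\nu)P_\nu$, it follows from (\ref{pw}) that a derivative costs a factor $\cO(\nu)$, and that the extension to $\abs{\Im X}<3\sigma$ costs a factor $\cO(e^{12\nu\sigma})$. Here $\nu\sigma=C_1(\nu/\nu_0)r^d/h$.

If $s<\infty$, the definition of $\rho$ gives $r^d/h=c_0^{d-1/s}\nu_0^{1/s}$. For $c_0$ small we get $12\nu\sigma\leq c\nu^{1/s}/2$ when $\nu\leq\nu_0$, and $C_1r^d/h\leq c\nu_0^{1/s}/2$. If $s=\infty$, then $r^d/h=\cO(\log\nu_0)$, so that $\nu\sigma=\cO(1+\log\nu)$ when $1\leq\nu\leq\nu_0$. In both cases $\nu_0\geq h^{-1/2}$, and both assertions follow by summation over $\nu$.
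\end{proof}

Fix $\chi_0\in C_0^\infty(\{\abs X<1\})$, real and equal to $1$ for $\abs X\leq1/2$. Let $a_0$ and $b_0$ be real Borel sums of $\sa$ and $\sfb$, multiplied by $\chi_0(X/4R)$, and put $a=a_0^\circ$, $b=b_0^\circ$. These are real Schwartz functions. We have $a_0,b_0\in R^3S_R(1)$. For $d\geq3$, Proposition 2.1 and the inequality $h\leq R^d$ also give $b_0\in R^dS_R(1)$. Write $g(X)=\int e^{i\ell\cdot X}\widehat g(\ell)\,d\ell$ and $M_j(g)=\int\abs\ell^j|\widehat g|\,d\ell$. By scaling we get, for $j=0,1$,
\begin{equation}\label{mom}
M_j(a)+M_j(b)\leq CR^{3-j},\qquad M_j(b)\leq CR^{d-j}\ \mbox{ if }d\geq3,
\end{equation}
with $C$ independent of $c_0$ and $C_1$. Note that $\norm{g^w}_{L^2\to L^2}\leq M_0(g)$.

\begin{prop}
Let $g=ia$ or $g=b$. Then $\cL_g$ maps $\cS_t(m')$ into $h^\eps\cS_t(m')$, for $0\leq t\leq3\sigma$. There is a constant $C_*$, depending only on $n$ and $m$, such that if $M_1(g)\leq\sigma/C_*$ and $f\in\cS_t(m)$, $2\sigma\leq t\leq3\sigma$, then
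$$
e^{g^w/h}f^we^{-g^w/h}=f_1^w,\qquad f_1\sim\sum_{j=0}^\infty\frac1{j!}\cL_g^jf\quad\mbox{in }\cS_{t-\sigma}(m).
$$
\end{prop}
\begin{proof}
Let $H_\ell$ be the constant Hamilton field of $X\mapsto\ell\cdot X$. The left and right Weyl products of $f$ with $e^{i\ell\cdot X}$ are $e^{i\ell\cdot X}f(X\pm hH_\ell/2)$. Hence
$$
\cL_gf(X)=\int\widehat g(\ell)e^{i\ell\cdot X}\int_{-1/2}^{1/2}(H_\ell f)(X+\tau hH_\ell)\,d\tau\,d\ell.
$$
On the support of $\widehat g$ we have $\abs\ell\leq L$, so that $h\abs\ell\leq1$, and $|e^{i\ell\cdot X}|\leq e$ in the tubes considered. The first assertion follows, since $M_1(g)L=\cO(R^2L)=\cO(h^\eps)$.

Put $\norm f_t=\sup_{\abs{\Im X}<t}\abs{f(X)}/m(\Re X)$. The same formula and Cauchy's inequalities give $\norm{\cL_gf}_{t'}\leq CM_1(g)(t-t')^{-1}\norm f_t$ for $t'<t$. Using this $j$ times, with equal steps, we get
$$
\frac1{j!}\norm{\cL_g^jf}_{t-\sigma/2}\leq\left(\frac{2eCM_1(g)}{\sigma}\right)^j\norm f_t\leq2^{-j}\norm f_t,
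$$
if $C_*\geq4eC$. So $f_\tau=e^{\tau\cL_g}f$ is defined by a convergent series for $\abs\tau\leq1$. It satisfies $\partial_\tau f_\tau^w=h^{-1}[g^w,f_\tau^w]$, and $g^w$ is bounded on $L^2$ and on $H(m)$. Hence $f_\tau^w=e^{\tau g^w/h}f^we^{-\tau g^w/h}$.

Finally,
$$
f_1-\sum_{j<N}\frac1{j!}\cL_g^jf=\int_0^1\frac{(1-\tau)^{N-1}}{(N-1)!}e^{\tau\cL_g}\cL_g^Nf\,d\tau
$$
is $\cO(h^{\eps N})$ in the norm $\norm\cdot_{t-\sigma/2}$. In the tube of width $t-\sigma$, each derivative costs at most $\cO(1/\sigma)=\cO(1/h)$. As $N$ is arbitrary, we get the expansion in $\cS_{t-\sigma}(m)$.
\end{proof}

For $d=2$, the quadratic operator need not be normal, and we shall also change the norm. Let $F$ be a smooth function on $\real$ with $0\leq F'\leq1$, such that $F(t)=0$ for $t\leq\max_{\abs x\leq1}(\Phi_0-\Phi_1)$ and $F'(t)=1$ for large $t$. Put
$$
\Phi=\Phi_1+r^2F\left((\Phi_0-\Phi_1)/r^2\right).
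$$
For $d\geq3$, put $\Phi=\Phi_1=\Phi_0$. In both cases $\Phi\geq\Phi_1$, with equality for $\abs x\leq r$, and
\begin{equation}\label{weight}
\nabla^j(\Phi-\Phi_0)=\cO(r^{2-j}),\quad j=0,1,2,\qquad\Re\sum_j2\lambda_jx_j\partial_{x_j}\Phi\geq\abs x^2/C.
\end{equation}
The last inequality follows from (\ref{quad}), because $\nabla\Phi$ is at each point a convex combination of $\nabla\Phi_0$ and $\nabla\Phi_1$.

Let $\cH$ be the space $L^2$ with the norm $\norm u=\norm{Tu}_{H_\Phi}$. From now on, norms without a subscript refer to $\cH$. This norm equals the $L^2$ norm if $d\geq3$, and it is equivalent to it within a factor $e^{Cr^2/h}$ if $d=2$. We write $\cS=\cS_\sigma$ if $d=2$, and $\cS=\cS_0$ if $d\geq3$. The following result lets us make all symbolic computations on the real domain.

\begin{prop}
Let $C_1$ be large enough. Suppose that $f\in h^{-M}\cS(1)$ for some $M$, and that the restriction of $f$ to $\real^{2n}$ belongs to $\tau\cS_0(1)$, where $\tau=\tau(h)>0$. Then $\norm{f^w}\leq C\tau+\cO(h^\infty)$.
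\end{prop}
\begin{proof}
For $d\geq3$ this is the Calder\'on--Vaillancourt theorem. Let $d=2$. Since $\sigma L=\cO(h^\eps)$, Taylor's formula in $\Im X$ gives $\abs f\leq C\tau+\cO(h^\infty)$ in the tube $\abs{\Im X}<\sigma=C_1r$. Recall from~\cite{Sj3},~\cite{MeSj} that
$$
Tf^wT^{-1}u(x)=\frac1{(2\pi h)^n}\iint e^{i(x-y)\cdot\eta/h}(f\circ\kappa_T^{-1})\Big(\frac{x+y}2,\eta\Big)u(y)\,dy\,d\eta,
$$
with integration over $\eta=\frac2i\partial\Phi_0(\frac{x+y}2)$. By Stokes' formula we may replace this contour by
$$
\eta=\frac2i\partial\Phi\Big(\frac{x+y}2\Big)+iC'\frac{\overline{x-y}}{\langle(x-y)/r\rangle},
$$
since for fixed $C'$ and large $C_1$ the deformation stays in the tube. By (\ref{weight}),
$$
\Phi(x)-\Phi(y)=2\Re\Big((x-y)\cdot\partial\Phi\Big(\frac{x+y}2\Big)\Big)+\cO\left(\min(\abs{x-y}^2,r\abs{x-y})\right),
$$
and the Jacobian $\det(\partial\eta/\partial\overline y)$ is bounded. For $C'$ large, the kernel multiplied by $e^{(\Phi(y)-\Phi(x))/h}$ is therefore at most
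$$
Ch^{-n}\sup\abs f\,\exp\Big(-\frac{\abs{x-y}^2}{h\langle(x-y)/r\rangle}\Big).
$$
Since $r^2\geq h$, Schur's lemma gives the result.
\end{proof}

We can now carry out the reduction of $P$.

\begin{prop}
Let $C_1$ be large enough, let $c_0$ be as in Proposition {\rm 2.2}, and put $U=e^{ia^w/h}e^{b^w/h}$. Then $UPU^{-1}=\wP^w+W$ on $H(m)$, where $\wP\in\cS(m)$ and
\begin{equation}\label{rem}
\norm{Wu}\leq\cO(h^\infty)\big(\norm u+\norm{\wP^wu}\big).
\end{equation}
On the real domain we have, for all $N$ and $\beta$,
\begin{gather}
\wP-p\in R^3\cS_0(1)+h\cS_0(m),\label{close}\\
\partial^\beta(\wP-G_N)=\cO(R^NL^{\abs\beta})\quad\mbox{for }\abs X\leq R.\label{nf}
\end{gather}
For $\abs z\leq r^2$, the operator $\wP^w-z:H(m)\to L^2$ is Fredholm of index $0$.
\end{prop}
\begin{proof}
By (\ref{mom}), $M_1(b)\leq\sigma/C_*$ if $C_1$ is large. If $d=2$, we also have $M_1(a)=\cO(R^2)=o(\sigma)$. In that case two applications of Proposition 2.3 give $U(P^\flat)^wU^{-1}=\wP^w$, with $\wP\in\cS_\sigma(m)$.

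If $d\geq3$, we apply Proposition 2.3 to $b$ only, and obtain a symbol $f\in\cS_0(m)$. Since $a\in\cS_0(1/m)$, we have $\cL_{ia}^Nf\in h^{\eps(N-1)-1}\cS_0(1)$ for $N\geq1$. The group $e^{i\tau a^w/h}$ is unitary on $L^2$. Taylor's formula in $\tau$ therefore gives
$$
e^{ia^w/h}f^we^{-ia^w/h}=\wP^w+\cO_{H(m)\to L^2}(h^\infty),\qquad\wP\sim\sum_j\frac1{j!}\cL_{ia}^jf\ \mbox{ in }\cS_0(m).
$$

In both cases we may replace $P^\flat$, $a$, $b$ by $P$, $a_0$, $b_0$ on the real domain, modulo $\cO(h^\infty)$. Thus
$$
\wP\sim\sum_{j,l}\frac1{j!\,l!}\cL_{ia_0}^j\cL_{b_0}^lP\quad\mbox{in }\cS_0(m).
$$
We expand the Weyl products in the class $S_R$, with the small parameter $h/R^2$. For $\abs X\leq4R$ we have $\partial^\beta P=\cO(R^{2-\abs\beta})$. Hence, modulo $h^\infty S(m)$, each term with $j+l\geq1$ is supported in $\abs X\leq4R$ and belongs to $R^{2+j+l}S_R(1)$. This proves (\ref{close}).

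For $\abs X\leq R$ the cutoff in $a_0$ and $b_0$ equals $1$. Truncating all the expansions at a high order, we find there that $\wP$ agrees, up to $\cO(R^N)$ in the sense of (\ref{nf}), with a smooth function of $(X,h)$. The Taylor series of this function coincides with (\ref{bnf}) in degrees $<N$. Since $h\leq R^2$, we get (\ref{nf}).

Let $0\leq\chi_1\in C_0^\infty$ be independent of $h$, positive at $0$, and supported where $\Re p\geq0$. By (\ref{ell}) and (\ref{close}), the symbol $\wP+\chi_1-z$ is elliptic in $\cS_0(m)$ for $\abs z\leq r^2$. Its quantization is then uniformly invertible from $H(m)$ to $L^2$. This gives the Fredholm property and the estimate $\norm u_{H(m)}\leq C(\norm u_{L^2}+\norm{\wP^wu}_{L^2})$.

It remains to estimate $U(P^\sharp)^wU^{-1}$. By (\ref{mom}), and since $R^3=o(r^2)$, the norms of $U^{\pm1}$ on $L^2$ are at most $e^{Cr^d/h}$, with $C$ independent of $C_1$ and $c_0$. For $g=\pm ia,\pm b$ we have $g^w=\cO(1):L^2\to H(m)$ and
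$$
e^{g^w/h}=1+h^{-1}g^w\int_0^1e^{\tau g^w/h}\,d\tau.
$$
So the norms of $U^{\pm1}$ on $H(m)$ are $\cO(h^{-2}e^{Cr^d/h})$. The passage between $L^2$ and $\cH$ costs another factor $e^{Cr^d/h}$. For $C_1$ large, all these factors are absorbed by the estimate for $P^\sharp$, and (\ref{rem}) follows.
\end{proof}

\noindent
We turn to the spectrum of $\wP^w$, identifying $u$ with $Tu$. Let $\pi_ku=\partial^ku(0)x^k/k!$, and put
$$
\Pi=\sum_{\abs k\leq K}\pi_k,\qquad K=\frac{r^2}{4h}.
$$
The rank of $\Pi$ is $\cO(h^{-n})$. The monomials are orthogonal for the weight $e^{-\abs x^2/h}$ on every ball centered at $0$. The mean of $\abs x^2$ for the density $|x^k|^2e^{-\abs x^2/h}$ is $h(\abs k+n)$, which is at most $r^2/2$ when $\abs k\leq K$. At least half of the mass then lies in $\abs x<r$, and we get
\begin{equation}\label{proj}
\norm{\Pi u}^2\leq\norm{\Pi u}^2_{H_{\Phi_1}}\leq2\int_{\abs x<r}\abs{\Pi u}^2e^{-\abs x^2/h}\leq2\int_{\abs x<r}\abs u^2e^{-\abs x^2/h}\leq2\norm u^2.
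\end{equation}
So $\Pi$ and the $\pi_k$ are uniformly bounded, and the norms of $\cH$ and $H_{\Phi_1}$ are uniformly equivalent on the range of $\Pi$.

If $\Pi v=0$, we substitute $x\mapsto x/16$ in each homogeneous component of $v$, and obtain
$$
\int_{\abs x<r/16}\abs v^2e^{-\abs x^2/h}\leq16^{-2K}e^{r^2/h}\norm v^2=(e/4)^{r^2/h}\norm v^2\leq\frac12\norm v^2.
$$
Let $Q=q^w$. If $v$ is the transform of a Schwartz function, an integration by parts gives
$$
(Qv,v)=\int\sum_j\lambda_j\Big(2x_j\partial_{x_j}\Phi-\frac h2\Big)\abs v^2e^{-2\Phi/h}.
$$
Using (\ref{weight}) and $h=o(r^2)$, we conclude that for such $v$,
\begin{equation}\label{acc}
\Re(Qv,v)\geq r^2\norm v^2/C\quad\mbox{if }\Pi v=0.
\end{equation}

Put $\zeta_k=G(h(k+\frac12);h)$ and $\chi=(\chi_0(\cdot/R))^\circ$.

\begin{prop}
Let $C_0$ be large enough. Uniformly for $\abs k\leq K$, the operators
$$
(\wP^w-\zeta_k)\pi_k,\qquad\pi_k(\wP^w-\zeta_k),\qquad\pi_k(1-\chi^w)
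$$
are $\cO(h^\infty)$ on $\cH$.
\end{prop}
\begin{proof}
We have $Q\pi_k=\pi_kQ=t_k\pi_k$, where $t_k=h\lambda\cdot(k+\frac12)=\cO(r^2)$. If $C_0$ is large, then $\abs q\geq2\abs{t_k}$ for $\abs X\geq R/4$. After the scaling $X=RX'$, the usual parametrix construction, with the parameter $h/R^2$, gives a symbol $f$ such that
$$
\partial^\beta f=\cO\big((R+\abs X)^{-2-\abs\beta}\big),\qquad f\#(q-t_k)=1-\chi_0(\cdot/R),
$$
the latter modulo $\cO(h^\infty)$ in the Schwartz space. Since derivatives of $f$ gain decay, $f^\circ-f$ is also $\cO(h^\infty)$ in that space.

Put $\chi_k=1-f^\circ\#(q-t_k)$. Then $\chi_k^w\pi_k=\pi_k$ exactly, and $\chi_k-\chi_0(\cdot/R)$ is $\cO(h^\infty)$ in the Schwartz space. As $q$ is a polynomial, the Fourier transform of $\chi_k$ is supported in $\abs\ell\leq L$. By (\ref{pw}), $\chi_k\in\cS(\langle X\rangle^{-M})$ for every $M$. A right parametrix gives in the same way a symbol $\chi_k'$ with these properties and with $\pi_k\chi_k'^{\,w}=\pi_k$.

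By (\ref{nf}), the symbols $(\wP-G_N)\#\chi_k$ and $\chi_k'\#(\wP-G_N)$ belong to $R^N\cS_0(1)$ on the real domain. They also belong to $\cS(1)$. Proposition 2.4 shows that $(\wP-G_N)^w\pi_k$ and $\pi_k(\wP-G_N)^w$ are $\cO(R^N)$. On the other hand,
$$
G_N^w\pi_k=\pi_kG_N^w=(\zeta_k+\cO(r^N))\pi_k.
$$
Since $r\leq R\leq h^\eps$ and $N$ is arbitrary, the first two assertions follow. The third follows from $\pi_k(1-\chi^w)=\pi_k(\chi_k'-\chi)^w$ and Proposition 2.4.
\end{proof}

\begin{prop}
There is a constant $c_1>0$, independent of $c_0$, such that
$$
r^2\norm v\leq C\norm{(\wP^w-z)v}\quad\mbox{for }v\in H(m),\ \Pi v=0,\ \abs z\leq c_1r^2.
$$
\end{prop}
\begin{proof}
By (\ref{ell}), the symbol $e_0=(1-\chi_0(\cdot/R))/p$ belongs to $R^{-2}S_R(1/m)$. Put $e=e_0^\circ$. The bracket $\{e_0,p\}=-\{\chi_0(\cdot/R),p\}/p$ belongs to $R^{-2}S_R(1)$. The remainder after the first two terms in $e_0\#p$ involves second derivatives of both factors, so it belongs to $h^2R^{-4}S_R(1)$. Together with (\ref{close}), this shows that on the real domain
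$$
e\#\wP-(1-\chi)\in(R+hR^{-2})\cS_0(1).
$$
Proposition 2.4 gives $\norm{e^w}\leq CR^{-2}$ and
\begin{equation}\label{ext}
\norm{(1-\chi^w)v}\leq Cr^{-2}\norm{(\wP^w-z)v}+(Cc_1+o(1))\norm v.
\end{equation}

Next, on the real domain we have $\chi\#(\wP-q)\in(R^3+h)\cS_0(1)$ and $q\#\chi-\chi\#q\in h\cS_0(1)$. By Proposition 2.4 and (\ref{scales}),
$$
\norm{(Q-z)\chi^wv}\leq C\norm{(\wP^w-z)v}+o(r^2)\norm v.
$$
Since $\Pi v=0$, Proposition 2.6 gives $\Pi\chi^wv=\cO(h^\infty)\norm v$. We apply (\ref{acc}) to the Schwartz function $(1-\Pi)\chi^wv$, and use that $\Pi$ commutes with $Q$. For $c_1$ small we get
$$
\norm{\chi^wv}\leq Cr^{-2}\norm{(\wP^w-z)v}+o(1)\norm v.
$$
Adding (\ref{ext}) proves the estimate. The constants $C$ above do not depend on $c_0$, so neither does $c_1$.
\end{proof}

To finish the proof, consider the operator
$$
P_*=\sum_{\abs k\leq K}\zeta_k\pi_k+(1-\Pi)\wP^w(1-\Pi),
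$$
with the domain $H(m)$. By Proposition 2.6, $\wP^w-P_*=\cO(h^\infty)$ on $\cH$. Let $\abs z\leq c_1r^2$. The restriction of $P_*-z$ to $\ker\Pi$ is Fredholm of index $0$, since $P_*-\wP^w$ has finite rank. By Proposition 2.7 it has an inverse of norm $\cO(r^{-2})$. With $Z=\{\zeta_k;\,\abs k\leq K\}$, we obtain from (\ref{proj}) that
$$
\norm{(P_*-z)^{-1}}\leq C/{\rm dist}(z,Z).
$$
Now $UPU^{-1}=P_*+W'$, where $\norm{W'u}\leq\cO(h^\infty)(\norm u+\norm{P_*u})$ by (\ref{rem}). So there is a positive function $\delta(h)=\cO(h^\infty)$ such that $P_*+tW'-z$ is invertible for all $t\in[0,1]$, whenever $\abs z\leq c_1r^2$ and ${\rm dist}(z,Z)\geq\delta(h)$.

Put $c=c_1c_0^2/4$, so that $2c\rho(h)=c_1r^2/2$. Since $Z$ has $\cO(h^{-n})$ points, we can choose $\rho'\in[c\rho(h),2c\rho(h)]$ so that the circle $\abs z=\rho'$ is at distance $\geq h^{n+2}$ from $Z$. Each connected component of $\bigcup_kD(\zeta_k,2\delta(h))$ has diameter $\cO(h^\infty)$, and none of them meets this circle. For a component inside the circle, the Riesz projection of $P_*+tW'$ depends continuously on $t$, so its rank is constant. Hence the component contains as many eigenvalues of $P$, counted with algebraic multiplicity, as it contains points $\zeta_k$, counted by their indices. There is no other spectrum in $D(0,\rho')$.

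Finally, $\Re\zeta_k\geq h\abs k/C-Ch$ as long as $h\abs k$ is small. After decreasing $c_1$, no $\zeta_k$ with $\abs k>K$ lies in the disc. When $s=\infty$, the constant $c_0$ is arbitrary, and so is $c$. This proves Theorem 1.1.

\Remark. For $z\in D(0,\rho')$ with ${\rm dist}(z,Z)\geq h^N$, the proof also gives
$$
\norm{(P-z)^{-1}}_{L^2\to L^2}\leq Ce^{Cr^d/h}/{\rm dist}(z,Z).
$$
When $s=\infty$, this bound is polynomial in $1/h$.

\section{Proof of Theorem 1.2}

We first take $n=1$. Fix $0<\gamma<1$, let $g(x)=(\gamma/d)\tanh^dx$, and put
$$
P_0=e^{-g/h}\circ\left((hD_x)^2+x^2\right)\circ e^{g/h}.
$$
Its Weyl symbol is $p=(\xi-ig'(x))^2+x^2$. Since $\abs{g'(x)}\leq\gamma\abs x$, we have $\Re p\geq\xi^2+(1-\gamma^2)x^2$. The assumptions of Theorem 1.1 hold with $m=\langle X\rangle^2$, $\lambda=2$, and every $s$. The bracket
$$
\{\Re p,\Im p\}=-4\xi^2g''+4xg'-4g'^2g''
$$
vanishes exactly to the order $d$. As $g$ is bounded, the eigenvalues of $P_0$ are $h(2k+1)$. Comparing with Theorem 1.1 for each fixed $k$, we see that every homogeneous term in the Taylor series of $G(\iota;h)-2\iota$ vanishes at all the points $(k+\frac12;1)$. These terms are therefore zero, and we may take $G=2\iota$.

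Put
$$
r=E(h)^{1/2},\qquad\Lambda=r^d/h,\qquad z=r^2+i\delta r^d.
$$
Then $\Lambda/\log(1/h)\to\infty$. We shall construct, for each small $h$, a very small symbol $w_h$ such that $z$ is an eigenvalue of $P_0+w_h^w$.

For $0\leq y\leq1/2$, let $\psi(y)=(1+i\delta r^{d-2}-y^2)^{1/2}$, with $\Im\psi>0$. This function is smooth and bounded away from $0$, uniformly in $h$. By the Liouville--Green theorem (\cite{Ol}, Chapter 6, Theorem 11.1), with the small parameter $h/r^2$, the equation $((hD_x)^2+x^2-z)v=0$ has a solution such that
$$
\abs{v(ry)}\sim\exp\Big(\frac{r^2}h\int_0^y\Im\psi\Big),\qquad\frac hr\abs{v'(ry)}\leq C\abs{v(ry)}.
$$
Then $u=e^{-g/h}v$ solves $(P_0-z)u=0$, and $\abs{u(ry)}=\exp(\Lambda(\Theta(y)+o(1)))$, where
$$
\Theta(0)=0,\qquad\Theta'(y)=\lim_{r\to0}r^{2-d}\,\Im\psi(y)-\gamma y^{d-1}.
$$
We fix $\delta>0$ so small that $\Theta'(1/2)<0$. Since also $\Theta'(0)>0$, there are $y_1>0$ and $\eta>0$ such that $\Theta\leq\max\Theta-10\eta$ on the set $J=[0,2y_1]\cup[\frac12-2y_1,\frac12]$. After dividing $u$ by $e^{\Lambda\max\Theta}$, the vector $V=(u,(h/r)u')$ satisfies
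$$
\abs V\leq e^{\eta\Lambda}\ \mbox{ on }[0,r/2],\qquad\abs V\leq e^{-9\eta\Lambda}\ \mbox{ on }rJ.
$$
For complex $\abs x\leq r$, this vector solves a holomorphic linear system with coefficients $\cO(r/h)$. Let $t=\eta'r^{d-1}$, with $\eta'>0$ small. By Gr\"onwall's and Cauchy's inequalities,
\begin{equation}\label{cauchy}
|V^{(j)}(x)|\leq j!\,t^{-j}e^{\eta\Lambda}\abs{V(x)},\quad0\leq x\leq r/2.
\end{equation}

Let $\chi$ be a smooth cutoff, supported in $r[y_1,\frac12-y_1]$ and equal to $1$ on $r[2y_1,\frac12-2y_1]$. Put $u_h=\chi u$ and $f=(P_0-z)u_h=[P_0,\chi]u$. Then $f$ is supported in $rJ$, and $\norm{u_h}^2_{L^2}\geq e^{-\eta\Lambda}$. The symbol
\begin{equation}\label{wh}
w_h(x,\xi)=-\norm{u_h}_{L^2}^{-2}\int f(x+y/2)\,\overline{u_h(x-y/2)}\,e^{-iy\xi/h}\,dy
\end{equation}
is the Weyl symbol of a rank one operator which sends $u_h$ to $-f$. Hence $(P_0+w_h^w-z)u_h=0$. Moreover $w_h$ is supported in $y_1r\leq x\leq r/2$.

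\begin{prop}
The cutoff can be chosen so that the following holds. If $s=\infty$, then $w_h=\cO(h^\infty)$ in $S(1)$. If $s<\infty$, there are constants $C$ and $B$, independent of $h$, such that
$$
|\partial^\beta w_h|\leq Ce^{-\eta\Lambda}B^{\abs\beta}\beta!^s.
$$
\end{prop}
\begin{proof}
Let $s=\infty$, and let $\chi$ be a fixed function of $x/r$. By (\ref{cauchy}), $w_h$ is $\cO(e^{-\eta\Lambda})=\cO(h^\infty)$, and each derivative costs at most a fixed power of $h$.

Let $s<\infty$. Since $r^2=c\rho(h)$, we have
\begin{equation}\label{balance}
r^{-1/(s-1)}\leq r^{-(d-1)/(s-1)}\sim\Lambda\sim(r/h)^{1/s}.
\end{equation}
Let $A$ be a large constant. We obtain $\chi$ by convolving the characteristic function of an interval with the normalized characteristic functions of intervals of lengths $l_j=2A^{-1}\max(j,N)^{-s}$, $j\geq1$. We have $\sum l_j\leq y_1r$ for an integer $N\sim(Ar)^{-1/(s-1)}$. By Theorem 1.3.5 of~\cite{Ho},
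$$
|\chi^{(j)}|\leq2^j/(l_1\cdots l_j)\leq e^{sN}A^jj!^s.
$$
We also have the elementary inequalities
$$
j!\,t^{-j}\leq e^{(s-1)(At)^{-1/(s-1)}}A^jj!^s,\qquad(r/h)^j\leq e^{s(r/(Ah))^{1/s}}A^jj!^s.
$$
By (\ref{balance}), each of the three exponential factors is at most $e^{\eta\Lambda/2}$ if $A$ is large enough, independently of $h$. Leibniz' formula and (\ref{cauchy}) then give
$$
|u_h^{(j)}|\leq Ce^{3\eta\Lambda}(CA)^jj!^s,\qquad|f^{(j)}|\leq Ce^{-7\eta\Lambda}(CA)^jj!^s.
$$
In (\ref{wh}) we have $\abs y\leq r$, so that each derivative in $\xi$ produces a factor at most $r/h$. The total exponent is at most $(1+3-7+\frac12)\eta\Lambda$, and the result follows.
\end{proof}

We now put $w=\sum_jw_{h_j}$, for a sequence $h_j$ tending rapidly to $0$, chosen as follows. By (\ref{wh}), the kernel of $w_h^w(x,h'D_x)$ is supported where
$$
(x+y)/2\geq y_1r(h),\qquad\abs{x-y}\leq r(h)h'/h.
$$
For $h$ fixed and $h'$ small, this operator therefore annihilates $u_{h'}$, which is supported in $[0,r(h')]$. Thus, if $h_j$ is small enough compared with $h_1,\ldots,h_{j-1}$, then for $h=h_j$ the number $z(h_j)$ is an eigenvalue of $P_0+\sum_{l\leq j}w_{h_l}^w$. It is isolated, since this operator has a compact resolvent. By Proposition 3.1 and the Calder\'on--Vaillancourt theorem, we can choose the later terms of the sequence so that the rest of the series, quantized with $h=h_j$, has an arbitrarily small norm. We do this so that $P_0+w^w$ has an eigenvalue within distance $h_j$ of $z(h_j)$, for every $j$.

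We may also arrange that the series converges in $G^s(1)$ and that $\sup|\partial_x^2w|\leq1-\gamma^2$. The symbol $w$ vanishes for $x\leq0$. Hence it vanishes to infinite order along $x=0$, and $\abs w\leq\frac12\Re p$. So $P_0+w^w$ satisfies the assumptions of Theorem 1.1, with the same $d$ and the same $G$. This settles the case $n=1$.

For $n\geq2$, we let $P_0$ and $w^w$ act in the variable $x_1$, and add to $P_0$ the operator $\sum_{j=2}^n\omega_j((hD_{x_j})^2+x_j^2)$, where $1,\omega_2,\ldots,\omega_n$ are positive and rationally independent. The bracket $\{p,\overline p\}$ is unchanged, and as before $G=\lambda\cdot\iota$, with $\lambda=2(1,\omega_2,\ldots,\omega_n)$. Taking the tensor product with the ground state in the new variables shifts the eigenvalue found above by $h\sum\omega_j=\cO(h)$. This proves Theorem 1.2.

\end{document}
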